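\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\RR}{\mathbf{R}}
\renewcommand{\SS}{\mathbf{S}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\euc}{g_{\mathrm{euc}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Rigidity with skeleton singularities]{A short proof of scalar curvature rigidity with skeleton singularities}
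\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Mantoulidis proved that a uniformly Euclidean metric of nonnegative scalar curvature on a closed manifold of nonpositive Yamabe type is smooth and Ricci-flat if its singularities are edges with cone angles $\leq 2\pi$ or, in three dimensions, such edges together with arbitrary vertices. We give a short proof of both statements, under weaker hypotheses. The edges are removed by one interpolation and one Poisson equation. Each vertex is cut out along a minimal sphere and replaced by an explicit cap that attaches smoothly, with no corner to mollify.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and statement of results}

Throughout, $M$ is a closed connected smooth manifold of dimension $n \geq 3$, $g_0$ is a fixed smooth metric on it, and $R(g)$ is the scalar curvature of a metric $g$. The Yamabe invariant $\sigma(M)$ is positive exactly when $M$ has a smooth metric of positive scalar curvature. When $\sigma(M) \leq 0$, every smooth metric with $R(g) \geq 0$ is Ricci-flat \cite{KW, Schoen}. Motivated by Gromov's comparison theory for polyhedra \cite{Gromov}, Li and Mantoulidis \cite{LM} asked how much of this rigidity survives when $R(g) \geq 0$ is known only off a compact singular set $\cS$, for metrics in the following class.

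\begin{defi}[$L^\infty$ metrics]
A measurable metric $g$ on $M$ is \emph{$\Lambda$-uniform} if $\Lambda^{-1} g_0 \leq g \leq \Lambda g_0$ almost everywhere. It is an \emph{$L^\infty$ metric} if it is $\Lambda$-uniform for some $\Lambda$.
\end{defi}

\begin{center} {\bf Codimension 2.} \end{center}

Along a hypersurface, rigidity requires a sign on the jump of the mean curvature \cite{Miao, ShiTam}. In codimension two, the corresponding requirement is that cone angles be at most $2\pi$; see Definition \ref{defi:edge} for the terminology. The first theorem we prove is \cite[Theorem 1.4]{LM}, where it is stated for $\eta > 2 - \frac4n$.

\begin{theo} \label{theo:highD}
Suppose that $\sigma(M^n) \leq 0$, that $\cS \subset M$ is a closed submanifold of codimension two, and that:
\begin{enumerate}
\item $g \in L^\infty(M) \cap C^2_{\loc}(M \setminus \cS)$ is an $\eta$-regular edge metric along $\cS$, with $\eta > \max\{0, 1 - \frac4n\}$ and cone angles in $(0, 2\pi]$;
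\item $R(g) \geq 0$ on $M \setminus \cS$.
\end{enumerate}
Then $g$ extends to a smooth Ricci-flat metric on $M$.
\end{theo}

Cheng, Lee and Tam \cite{CLT} adapted the proof in \cite{LM} to negative lower bounds. He and Li \cite{HeLi} smooth the polyhedral singularities that arise from Coxeter gluings.

\begin{center} {\bf Codimension 3.} \end{center}

Schoen conjectured that in codimension at least three the $L^\infty$ bound alone suffices \cite[Conjecture 1.5]{LM}. This fails in high dimensions \cite{CFZ}, but there are positive results in dimension four \cite{Kazaras} and under topological hypotheses \cite{CFZ, DSW, WWX}. In dimension three, edges and points can be allowed together.

\begin{theo} \label{theo:3D}
Suppose that $\sigma(M^3) \leq 0$. Let $\cS = N \cup V$, where $V$ is finite and $N$ is a one-dimensional submanifold of $M \setminus V$ that is closed in $M \setminus V$. Suppose that:
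\begin{enumerate}
\item $g \in L^\infty(M) \cap C^2_{\loc}(M \setminus \cS)$ is an $\eta$-regular edge metric along $N$, with $\eta > 0$ and cone angles in $[2\pi b_0, 2\pi]$ for some $b_0 > 0$;
\item $R(g) \geq 0$ on $M \setminus \cS$.
\end{enumerate}
Then $g$ extends to a smooth flat metric on $M$.
\end{theo}

If $\cS$ is a compact $1$-skeleton, take $V = \sing \cS$ and $N = \reg \cS$ to recover \cite[Theorem 1.7]{LM}. That theorem also assumes $\eta > \frac23$, $C^{2,\alpha}$ regularity, nondegeneracy of the skeleton, and bounds on the edge data up to the vertices. Taking $N = \emptyset$ gives \cite[Corollary 1.6]{LM}:

\begin{coro}
If $\sigma(M^3) \leq 0$, an $L^\infty$ metric that is $C^2$ with $R(g) \geq 0$ off a finite set extends to a smooth flat metric.
\end{coro}

\begin{rema} \label{rema:extends}
As usual in this subject, smooth extension allows a change of coordinates; pullbacks of flat metrics show that this is unavoidable (cf.\ \cite{CFZ, WWX}). We produce a smooth atlas in which $g$ is smooth. Its charts are $C^2$-compatible with the original ones away from the vertices, and bi-Lipschitz near the vertices.
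\end{rema}

\subsection{The proof and its sources}

The plan is that of \cite{LM}, which to our knowledge is the only earlier proof in this generality. If $g$ is not already rigid, one removes its edges, makes its scalar curvature positive, blows up and excises its vertices, and fills in the holes. The simplifications are as follows.

\begin{enumerate}
\item \emph{The conformal factor is $1 + w$, where $w$ is a small solution of Poisson's equation} (Lemma \ref{lemm:conformal}). This one lemma exploits positive scalar curvature, nonzero Ricci curvature and angle defects alike. It replaces the first eigenfunctions of \cite{LM}, their Harnack inequality, the truncation of the scalar curvature, and the differentiation of eigenvalues.
\item \emph{The cap attaches smoothly} (Lemma \ref{lemm:cap}). We foliate a collar of the minimal sphere at the speed of its first Jacobi eigenfunction, and then slow the foliation down. This replaces the fill-in results of \cite{Mantoulidis}, the mollification of corners \cite{Miao}, and the conformal correction that follows it.
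\item \emph{The edges are smoothed by one formula} (Lemma \ref{lemm:smooth}), with a scale chosen separately on each compact piece. Its curvature is read off from the formula for circle bundles, and no estimate near the vertices is needed.
\item \emph{The last step is elementary.} The developing map replaces the removable singularity theorem of Smith and Yang \cite{SmithYang}.
\end{enumerate}

Several ideas are borrowed. Interpolating the coefficient of $dr^2$ near an edge, blowing up a vertex by a Green's function, and trapping a minimizer are from \cite{LM}; we shorten the trapping with De Giorgi's differential inequality for volume. Conformal correction and deformation in the Ricci direction go back to \cite{KW, SY}. Our path of metrics on the sphere, with an eigenfunction as lapse, is a variant of that of Mantoulidis and Schoen \cite{MS}. The slowing down is in the spirit of the deformations of Gromov--Lawson \cite{GL} and B\"ar--Hanke \cite{BH}.

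Only classical results are quoted, and they are stated where they are used. No result of \cite{LM} is assumed, nor any classification of three-manifolds. We do not discuss the applications to mass in \cite{LM}.

\section{Edge metrics}

We treat both theorems at once. From now on $V \subset M$ is finite, $N$ is a codimension-two submanifold without boundary that is closed in $M \setminus V$, and $\cS = N \cup V$. In Theorem \ref{theo:highD}, $V = \emptyset$.

\begin{defi}[Edge metrics; cf.\ \cite{AL, LM}] \label{defi:edge}
A metric $g$ is an \emph{$\eta$-regular edge metric} along $N$ if a tubular neighborhood $U \subset M \setminus V$ of $N$ is covered by charts $(x^1, x^2, y)$, with $x^1 + i x^2 = re^{i\theta}$ and $y \in N = \{r = 0\}$, in which
\[ g = dr^2 + b^2 r^2 (d\theta + \sigma)^2 + \omega + r^{1+\eta} h \quad \text{on } U \setminus N. \]
Here the function $b > 0$, the $1$-form $\sigma$ and the metric $\omega$ are $C^2$ on $N$, and the symmetric tensor $h$ is $C^2$ on $U$. The quantities $r$, $y$ and $(d\theta + \sigma)^2$ do not depend on the chart. The \emph{cone angle} at $y$ is $2\pi b(y)$.
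\end{defi}

In the notation of \cite{LM}, $b = \beta + 1$. In both theorems $0 < b_0 \leq b \leq 1$ for a constant $b_0 \leq 1$. Of the remainder $e = r^{1+\eta} h$ we use only that, locally near $N$,
\begin{equation} \label{eq:e}
|\partial^k e| \leq C r^{1+\eta-k}, \qquad k = 0, 1, 2,
\end{equation}
where $\partial$ refers to the coordinates $(x^1, x^2, y)$. This persists if $\eta$ is decreased, so we assume $\eta \leq 1$. Since $\eta > 1 - \frac4n$, we can fix $p < \infty$ with
\begin{equation} \label{eq:p}
p > \tfrac n2, \qquad \eta - 1 + \tfrac2p > 0.
\end{equation}
All $L^q$ norms $\|\cdot\|_q$ are taken with respect to $g_0$.

For a positive function $a(r,y)$, set
\[ g[a] = a^2 dr^2 + b^2 r^2 (d\theta + \sigma)^2 + \omega. \]
Thus $g = g[1] + e$. The metric
\begin{equation} \label{eq:core}
g[b] = b^2 \big( (dx^1 - x^2 \sigma)^2 + (dx^2 + x^1 \sigma)^2 \big) + \omega
\end{equation}
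is $C^2$ across $N$.

Recall that a circle-invariant metric $\check g + f^2 (d\theta + \sigma)^2$ has scalar curvature $R(\check g) - 2 f^{-1} \Delta_{\check g} f - \frac14 f^2 |d\sigma|^2$ \cite[9.37]{Besse}. We take $f = br$ and $\check g = a^2 dr^2 + \omega$, for which $R(\check g) = R(\omega) - 2a^{-1}\Delta_\omega a$. This gives
\begin{equation} \label{eq:model}
R(g[a]) = \frac{2\,\partial_r a}{r a^3} + R(\omega) - \frac{2\Delta_\omega a}{a} - \frac{2\Delta_\omega b}{b} - \frac{2 \langle d_y a, db \rangle_\omega}{ab} - \frac{b^2 r^2}{4} |d\sigma|^2_\omega .
\end{equation}
Only the first term involves a derivative in $r$.

\section{Smoothing the edges, I}

Fix a smooth nondecreasing function $\zeta$ on $\RR$ with $\zeta = 0$ on $(-\infty, \frac12]$ and $\zeta = 1$ on $[1, \infty)$. Fix also a locally finite smooth partition of unity $\{\chi_j\}_{j \geq 1}$ on $N$ with compact supports. Given scales $\ep_j > 0$, put
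\[ T_j = \{ y \in \spt \chi_j, \ r \leq \ep_j \}, \qquad T = \bigcup_j T_j, \qquad P_j = \frac{2(1-b) \chi_j \, \zeta'(r/\ep_j)}{\ep_j r} \geq 0. \]

\begin{lemm} \label{lemm:smooth}
Let $g \in C^2_{\loc}(M \setminus \cS)$ be an edge metric along $N$ with $b_0 \leq b \leq 1$. There are constants $C_j$ and $\bar\ep_j > 0$ such that, for every choice of $\ep_j \in (0, \bar\ep_j]$, there is a $C^2$ metric $\widehat g$ on $M \setminus V$ with:
\begin{enumerate}
\item $\widehat g = g$ outside $T$;
\item $\frac13 b_0^2 \, g \leq \widehat g \leq 3g$;
\item $R(\widehat g) \geq \sum_j P_j - E$ on $T \setminus N$, where $E = \sum_j E_j$ and $E_j = C_j r^{\eta-1} \mathbf{1}_{T_j}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose $\bar\ep_j \leq 1$ so that the corresponding tubes are compact in $U$, form a locally finite family in $M \setminus V$, and carry the bound $-\frac12 b_0^2 \, g[1] \leq e \leq \frac12 b_0^2 \, g[1]$. On $U$ define
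\[ Z = \sum_j \chi_j(y) \zeta(r/\ep_j), \qquad a = b + (1-b) Z, \qquad \widehat g = g[a] + Ze, \]
and let $\widehat g = g$ elsewhere. Outside $T$ we have $Z = 1$, which gives (1). Near $N$ we have $Z = 0$, so $\widehat g$ is the $C^2$ metric \eqref{eq:core} there. Conclusion (2) follows from $b_0 \leq a \leq 1$.

We now work on $T_j$, with constants that may depend on $j$ but on none of the scales. The first two $y$-derivatives of $a$ are bounded, and $\partial_r a \geq 0$. Hence \eqref{eq:model} gives
\[ R(g[a]) \geq 2 r^{-1} \partial_r a - C = \sum_i P_i - C. \]
In Cartesian coordinates, $|\partial^k Z| + |\partial^k g[a]| \leq C r^{-k}$ for $k \leq 2$. In particular $Ze$ satisfies \eqref{eq:e}. Scalar curvature is a sum of terms of the form $\partial^2 g$ and $\partial g \, \partial g$, with coefficients depending smoothly on $g$. Adding $Ze$ to $g[a]$ therefore changes it by at most $C r^{\eta - 1}$. Since $r \leq 1$ and $\eta \leq 1$, this proves (3).
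\end{proof}

On $T_j$ the volume form of $g_0$ is comparable to $r \, dr \, d\theta \, d\Vol_\omega$. Integrating in $r$, we find
\begin{equation} \label{eq:norms}
\begin{aligned}
\|E_j\|_1 &\leq C_j' \ep_j^{1+\eta}, & \qquad \|E_j\|_p &\leq C_j' \ep_j^{\eta - 1 + 2/p}, \\
\|P_j\|_1 &\geq c_j, & \|P_j\|_p &\leq C_j' \ep_j^{-2 + 2/p}.
\end{aligned}
\end{equation}
The constants do not depend on the scales, and $c_j > 0$ unless $(1-b)\chi_j \equiv 0$. By \eqref{eq:p}, we can make $\|E\|_p$ as small as we wish.

\section{Scalar curvature that is positive on average}

We recall the basic sup estimate for equations in divergence form. If $g$ is $\Lambda$-uniform, $p > \frac n2$, and $f \in L^p$ has $g$-mean zero, then the weak solution $w \in W^{1,2}(M)$ of $\Delta_g w = f$ with mean zero satisfies
\begin{equation} \label{eq:sup}
\|w\|_\infty \leq C(g_0, \Lambda, p) \|f\|_p.
\end{equation}
Indeed, the Sobolev--Poincar\'e inequality bounds $\|w\|_2$, and \cite[Theorem 8.17]{GT} then bounds $\|w\|_\infty$.

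\begin{lemm} \label{lemm:conformal}
For each $\kappa \in (0,1)$ there is $\delta = \delta(g_0, \Lambda, p, \kappa) > 0$ with the following property. Let $g$ be $\Lambda$-uniform and $C^2$ on $M \setminus V$. Suppose that some function $F$ satisfies
\[ F \leq R(g) - \kappa |R(g)| \ \text{ a.e.}, \qquad \|F\|_p < \delta, \qquad \int_M F \, d\Vol_g > 0. \]
Then $M$ has an $L^\infty$ metric that is smooth, with positive scalar curvature, on $M \setminus V$.
\end{lemm}

\begin{proof}
We may assume that $F$ is locally Lipschitz on $M \setminus V$. To see this, take smooth $F_i \to F$ in $L^p$, and smooth $\Psi_i$ on $M \setminus V$ increasing uniformly to the continuous function $R(g) - \kappa|R(g)|$. Then $\min\{F_i, \Psi_i\} \to F$ in $L^p$, and it satisfies the hypotheses for large $i$.

Let $\bar F > 0$ be the $g$-mean of $F$, let $\alpha_n = \frac{4(n-1)}{n-2}$, and solve
\[ -\alpha_n \Delta_g w = \bar F - F \]
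with $w$ of mean zero. By \eqref{eq:sup}, $|w| \leq \kappa$ if $\delta$ is small. By Schauder theory, $w$ is $C^2$ on $M \setminus V$. There $u = 1 + w$ satisfies
\[ -\alpha_n \Delta_g u + R(g) u \ \geq \ \bar F - F + R(g) - \kappa |R(g)| \ \geq \ \bar F \ > \ 0. \]
So $u^{4/(n-2)} g$ is an $L^\infty$ metric with positive scalar curvature on $M \setminus V$. Approximate it by a smooth metric in the strong $C^2$ topology of $M \setminus V$.
\end{proof}

The function $x \mapsto x - \kappa|x|$ is increasing and $2$-Lipschitz. Consequently, if $R(g) \geq W - E$ with $E \geq 0$, then the first hypothesis of the lemma holds for
\begin{equation} \label{eq:F}
F = W - \kappa |W| - 2E.
\end{equation}

\section{Smoothing the edges, II}

\begin{prop} \label{prop:edges}
Let $g \in L^\infty(M) \cap C^2_{\loc}(M \setminus \cS)$ be an $\eta$-regular edge metric along $N$, with $\eta > \max\{0, 1 - \frac4n\}$, $b_0 \leq b \leq 1$, and $R(g) \geq 0$ on $M \setminus \cS$. Then at least one of the following holds:
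\begin{enumerate}
\item $\Ric(g) \equiv 0$ on $M \setminus \cS$ and $b \equiv 1$;
\item $M$ has an $L^\infty$ metric that is smooth, with positive scalar curvature, on $M \setminus V$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\Lambda$ so that every metric between $\frac13 b_0^2 \, g$ and $3g$ is $\Lambda$-uniform. Assuming that (1) fails, we verify the hypotheses of Lemma \ref{lemm:conformal} with $F$ as in \eqref{eq:F}.

\smallskip
\emph{Case 1: $R(g) \not\equiv 0$.} Let $\kappa = \frac12$. Choose a continuous $W \not\equiv 0$, compactly supported in $M \setminus \cS$, with $0 \leq W \leq R(g)$ and $\|W\|_p < \delta$. If the scales are small, $T$ misses $\spt W$, so $R(\widehat g) \geq W - E$ a.e. If $\|E\|_p$ is small enough, Lemma \ref{lemm:conformal} applies to $\widehat g$.

\smallskip
\emph{Case 2: $R(g) \equiv 0$ and $\Ric(g) \not\equiv 0$.} Choose a smooth symmetric tensor $k$, compactly supported in $M \setminus \cS$, with $\int \langle \Ric(g), k \rangle \, d\Vol_g = -1$. The function $W = R(g + tk)$ is supported in $\spt k$, and $|W| \leq Ct$ for small $t > 0$. The first variation of total scalar curvature gives
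\[ \int W \, d\Vol_{g + tk} = t + O(t^2). \]
So there is $\kappa \in (0,1)$, independent of $t$, such that $W - \kappa|W|$ has positive integral for all small $t > 0$. Fix $t$ so small that also $\|W\|_p < \delta/2$ and $\frac12 g \leq g + tk \leq 2g$. Now take the scales so small that $T$ misses $\spt k$. Then $R(\widehat g + tk) \geq W - E$ a.e. If $\|E\|_p$ is small enough, Lemma \ref{lemm:conformal} applies to $\widehat g + tk$.

\smallskip
\emph{Case 3: $b \not\equiv 1$.} Let $\kappa = \frac12$, and relabel so that $c_1 > 0$ in \eqref{eq:norms}. Put $W = A \ep_1^{1+\eta} P_1$, with $A$ a large constant. Once $A \ep_1^{1+\eta} \leq 1$, we have $R(\widehat g) \geq W - E$ a.e. By \eqref{eq:norms},
\begin{gather*}
\int \big( \tfrac12 W - 2E_1 \big) \, d\Vol_{\widehat g} \geq \big( \tfrac12 \Lambda^{-n/2} A c_1 - 2 \Lambda^{n/2} C_1' \big) \ep_1^{1+\eta}, \\
\big\| \tfrac12 W - 2E_1 \big\|_p \leq (A + 2) \, C_1' \, \ep_1^{\eta - 1 + 2/p}.
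\end{gather*}
First fix $A$ so that the first right-hand side is positive. Next fix $\ep_1$ so that the second is less than $\delta$. Finally, choose the remaining scales so small that subtracting $2\sum_{j \geq 2} E_j$ keeps the integral positive and the norm below $\delta$. Lemma \ref{lemm:conformal} applies to $\widehat g$.
\end{proof}

\section{Smoothing the vertices, $n = 3$}

We first find a minimal surface in a long neck. Write $B_\rho = \{|z| < \rho\} \subset \RR^3$. The neck is modeled on $g_* = \max\{1, |z|^{-4}\} \, \euc$, which is invariant under the inversion $z \mapsto z/|z|^2$.

\begin{lemm} \label{lemm:neck}
For each $\Lambda \geq 1$ there is $L > 1$ with the following property. Let $g$ be a smooth metric on $\{ \frac1{2L} < |z| < 2L \}$ with $\Lambda^{-1} g_* \leq g \leq \Lambda g_*$. Then this annulus contains a closed connected embedded stable minimal surface that encloses the origin.
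\end{lemm}

\begin{proof}
Let $\Omega$ minimize $g$-perimeter among sets with $B_{1/L} \subset \Omega \subset B_L$; it exists by compactness and lower semicontinuity in $BV$. Let $m(\rho)$ be the Euclidean volume of $\Omega \setminus B_\rho$. For a.e.\ $\rho \in (1, L)$ we have $-m'(\rho) = \cH^2(\Omega \cap \partial B_\rho)$, and comparison of $\Omega$ with $\Omega \cap B_\rho$ gives
\[ \Per(\Omega; \RR^3 \setminus \overline{B}_\rho) \leq \Lambda^2 \, \cH^2(\Omega \cap \partial B_\rho). \]
Here $\Per$ and $\cH^2$ are Euclidean; see \cite[Lemma 15.12]{Maggi} for slicing by balls. With $K = 1 + \Lambda^2$, the isoperimetric inequality yields
\[ m(\rho)^{2/3} \leq \Per(\Omega \setminus B_\rho) \leq -K m'(\rho) \leq 4\pi K \rho^2. \]
Thus $m(1)^{1/3} \leq \sqrt{4\pi K}$, and $(m^{1/3})' \leq -\frac1{3K}$ a.e.\ where $m > 0$. Set $L_0 = 1 + 3K\sqrt{4\pi K}$ and $L = 2L_0$. Then $\Omega \subset B_{L_0}$ up to a null set. The inversion of the complement of $\Omega$ solves the same problem for the inverted metric, so likewise $B_{1/L_0} \subset \Omega$.

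Hence $\partial \Omega$ stays away from both obstacles. A locally perimeter-minimizing boundary in a smooth Riemannian three-manifold is a smooth embedded surface (see \cite[\S 37]{Simon}, \cite{Morgan}), and it is minimal and stable. A generic ray from the origin crosses $\partial \Omega$ an odd number of times, so some component encloses the origin.
\end{proof}

Next we cap off such a surface. Consider a metric $\phi_s^2 \, ds^2 + \gamma_s$ on $\Sigma^2 \times I$. Its slices have unit normal $\nu = \phi^{-1}\partial_s$, second fundamental form $A = \frac1{2\phi}\partial_s \gamma$, mean curvature $H = \Tr_\gamma A$, and Gauss curvature $K_\gamma$. The variation formula
\begin{equation} \label{eq:jacobi}
\partial_s H = -\Delta_\gamma \phi - \big( |A|^2 + \Ric(\nu, \nu) \big) \phi
\end{equation}
and the Gauss equation give
\begin{equation} \label{eq:slice}
R = \mu - Q, \qquad \mu = 2K_\gamma - \frac{2\Delta_\gamma \phi}{\phi}, \qquad Q = |A|^2 + H^2 + \frac{2\,\partial_s H}{\phi}.
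\end{equation}
Note that $\mu$ depends only on the pair $(\phi_s, \gamma_s)$, and not on its $s$-derivatives.

\begin{lemm} \label{lemm:cap}
Let $\Sigma$ be a closed connected orientable two-sided stable minimal surface in a smooth three-manifold with $R(g) > 0$, and choose a side of $\Sigma$. Then $\Sigma$ is a sphere. Moreover, the closed $3$-ball has a smooth metric of positive scalar curvature which, near its boundary, is isometric to a collar of $\Sigma$ on the chosen side.
\end{lemm}

\begin{proof}
\emph{Step 1: the collar.} Let $\phi_0 > 0$ be a first eigenfunction of the Jacobi operator $-\Delta - |A|^2 - \Ric(\nu,\nu)$. Its eigenvalue $\lambda$ is nonnegative by stability. On the chosen side, let $s$ be the distance to $\Sigma$ divided by the value of $\phi_0$ at the nearest point. The flow of $\nabla s / |\nabla s|^2$ puts $g$ in the form $\phi_s^2 \, ds^2 + \gamma_s$, with initial lapse $\phi_0$.

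At $s = 0$, equations \eqref{eq:jacobi} and \eqref{eq:slice} give
\[ H = 0, \qquad \partial_s H = \lambda \phi_0 \geq 0, \qquad \mu = R(g) + |A|^2 + 2\lambda > 0. \]
Therefore, for some $s_1 > 0$,
\begin{equation} \label{eq:collar}
\mu > 0 \quad \text{and} \quad H \geq -Cs^2 \qquad \text{on } \Sigma \times [0, s_1].
\end{equation}
Also $\int_\Sigma K_{\gamma_0} = \int_\Sigma \big( \frac12 \mu + |\nabla \log \phi_0|^2 \big) > 0$, so $\Sigma$ is a sphere.

\smallskip
\emph{Step 2: a path to the round sphere.} By uniformization, $(\phi_{s_1}, \gamma_{s_1}) = (e^v, e^{2w} \gamma_*)$ with $\gamma_*$ a round metric of curvature one. For $q \in [0,1]$, the pair $(e^{qv}, e^{2qw}\gamma_*)$ has
\[ \tfrac12 e^{2qw} \mu = 1 - q \, \Delta_{\gamma_*} (v + w) - q^2 |\nabla v|^2_{\gamma_*}. \]
The right side is concave in $q$ and positive at $q = 0$ and $q = 1$, so it is positive throughout.

Follow the pairs of the collar, coming smoothly to rest at $(\phi_{s_1}, \gamma_{s_1})$, and then let $q$ go from $1$ to $0$, at rest near both ends. This gives a smooth path, still denoted $(\phi_s, \gamma_s)$, for $s \in [0, \infty)$. It agrees with the collar for $s \leq s_1/2$ and equals $(1, \gamma_*)$ for large $s$. Along it, $\inf \mu > 0$ and $\sup |Q| < \infty$.

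\smallskip
\emph{Step 3: slowing down.} For $0 < \ep < \min\{1, s_1/2\}$, define $\tau(t)$ by
\[ \tau(0) = 0, \qquad \tau'(t) = 1 - (1 - \ep) \zeta(t/\ep), \]
and consider the metric
\[ \widetilde g = \phi_{\tau(t)}^2 \, dt^2 + \gamma_{\tau(t)} \quad \text{on } \Sigma \times [0, \infty). \]
It equals $g$ for $t \leq \ep/2$. Its slices have second fundamental form $\tau' A$, so \eqref{eq:slice} gives
\[ R(\widetilde g) = \mu - (\tau')^2 Q - 2 \tau'' H / \phi, \]
where $\mu, Q, H, \phi$ are evaluated at $s = \tau(t)$.

For $t \geq \ep$ we have $\tau' = \ep$, so $R(\widetilde g) = \mu - \ep^2 Q$. For $t \leq \ep$ we have $\tau \leq \ep$ and $\mu - Q = R(g)$. There $-C/\ep \leq \tau'' \leq 0$, and $H \geq -C\ep^2$ by \eqref{eq:collar}. Hence
\[ R(\widetilde g) \geq (\tau')^2 R(g) + \big( 1 - (\tau')^2 \big) \mu - C\ep \geq \min\{R(g), \mu\} - C\ep. \]
So $R(\widetilde g) > 0$ everywhere when $\ep$ is small.

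For large $t$, $\widetilde g$ is the round cylinder $dt^2 + \gamma_*$. Close it off with the usual torpedo $d\rho^2 + f(\rho)^2 \gamma_*$, where $f$ is concave, $f = \sin \rho$ near $0$, and $f = 1$ for large $\rho$. Its scalar curvature $2(1 - (f')^2)/f^2 - 4f''/f$ is positive.
\end{proof}

\begin{prop} \label{prop:vertices}
If $M^3$ has an $L^\infty$ metric $g$ that is smooth with $R(g) > 0$ off a finite set $V$, then $\sigma(M) > 0$.
\end{prop}

\begin{proof}
We remove the points of $V$ one at a time. Take a coordinate ball $\{|x| < 2\}$ centered at $v \in V$ whose closure contains no other point of $V$. The operator $\Delta_g$ is uniformly elliptic in divergence form. By \cite{LSW} or \cite[Theorem 1.1]{GW}, its Dirichlet Green's function $G \geq 0$ with pole $v$, which is harmonic away from $v$, satisfies
\[ C^{-1} |x|^{-1} \leq G \leq C |x|^{-1} \quad \text{for } 0 < |x| \leq 1. \]
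Let $\chi \geq 0$ be a cutoff supported in the ball and equal to $1$ for $|x| \leq 1$. Put $u = 1 + \ep \chi G$. Away from $v$, the function $\Delta_g(\chi G)$ is supported in a compact annulus, on which $R(g)$ has a positive minimum. So for small $\ep > 0$,
\[ u^5 R(u^4 g) \geq R(g) - 8\ep \Delta_g(\chi G) > 0 \quad \text{on } M \setminus V. \]

In the coordinate $z = x/\ep$, the metric $\ep^{-2} u^4 g$ on $\{0 < |z| \leq 1/\ep\}$ is comparable to $(1 + |z|^{-1})^4 \euc$, and hence to $g_*$, with constants independent of $\ep$. For small $\ep$, Lemma \ref{lemm:neck} gives a connected stable minimal surface $\Sigma$ for $u^4 g$ that lies in the coordinate ball and encloses $v$. It is orientable and two-sided, being embedded in $\RR^3$, so it is a sphere by Lemma \ref{lemm:cap}.

Every smoothly embedded sphere in $\RR^3$ bounds a smooth ball (Alexander; see \cite[Theorem 1.1]{Hatcher}). Replace the ball bounded by $\Sigma$ with the cap of Lemma \ref{lemm:cap}, taken on the side of $v$. The metrics agree on a collar, so they join smoothly. Every diffeomorphism of $\SS^2$ extends over the ball \cite{Smale}, so the new manifold is diffeomorphic to $M$. Its metric satisfies the same hypotheses with one singular point fewer.
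\end{proof}

\section{Proofs of the main theorems}

In either theorem, the second alternative of Proposition \ref{prop:edges} would give $\sigma(M) > 0$. This is immediate if $V = \emptyset$, and it is Proposition \ref{prop:vertices} if $n = 3$. Therefore
\[ \Ric(g) \equiv 0 \text{ on } M \setminus \cS, \qquad b \equiv 1. \]
It remains to extend $g$ in the sense of Remark \ref{rema:extends}.

\begin{proof}[Proof of Theorem \ref{theo:highD}]
Since $b \equiv 1$, \eqref{eq:e} and \eqref{eq:core} show that $g$ is $C^{1,\alpha}$ on $M \setminus V$ for some $\alpha \in (0,1)$. Such a metric has harmonic coordinates of class $C^{2,\alpha}$, and a $C^2$ Ricci-flat metric is smooth in harmonic coordinates \cite[Lemma 1.2, Theorem 5.2]{DK}. In these coordinates $g$ is thus $C^{1,\alpha}$, and off $N$ the equation $\Ric(g) = 0$ reads
\[ \partial_k (g^{kl} \partial_l g_{ij}) = \mathcal{Q}_{ij}(g, \partial g), \]
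with $\mathcal{Q}$ smooth and quadratic in $\partial g$.

Locally, a cutoff that vanishes near $N$ and equals $1$ for $r \geq \ep$ can be chosen with gradient $O(\ep)$ in $L^1$. As $\partial g$ is bounded, the equation holds weakly across $N$. Schauder theory now shows that $g$ is smooth. The harmonic charts form a smooth atlas on $M \setminus V$, because their transition functions are harmonic for a smooth metric. When $V = \emptyset$, this is the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:3D}]
The preceding argument shows that $g$ is smooth and Ricci-flat on $M \setminus V$, hence flat since $n = 3$. Because $g$ is $L^\infty$, its distance function $d$ extends to a length metric on $M$ that is bi-Lipschitz to that of $g_0$.

Let $v \in V$. A small punctured coordinate ball about $v$ is simply connected, so it has a locally isometric developing map $\Phi$ into $\RR^3$. This map is Lipschitz. It therefore extends to $v$, and we normalize $\Phi(v) = 0$.

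If $d(x, v) < \rho$ with $\rho$ small, a shortest path from $x$ to $v$ is a geodesic of $g$ until it reaches $v$. Its image under $\Phi$ is a straight segment of the same length, so
\[ |\Phi(x)| = d(x, v). \]
It follows that $\Phi : \{0 < d(\cdot, v) < \rho\} \to B_\rho \setminus \{0\}$ is a proper local diffeomorphism, and so a covering. Its domain is connected, being a connected open set of a three-manifold with one point removed. Its target is simply connected. Hence $\Phi$ is an isometry of the punctured balls, and its extension is a bi-Lipschitz chart at $v$ in which $g$ is Euclidean.
\end{proof}

\section{Remarks}

\subsection{Cone angles} The bound $b \leq 1$ supplies the sign $\partial_r a \geq 0$ in \eqref{eq:model}. For larger angles the theorems are false \cite[Section 8.2]{LM}.

\subsection{Dimension} Proposition \ref{prop:edges} holds in all dimensions, with vertices allowed. The essential use of $n = 3$ is in filling the holes, where Gauss--Bonnet and uniformization provide the path in Lemma \ref{lemm:cap}. The examples of \cite{CFZ} show that Proposition \ref{prop:vertices} fails in some higher dimensions.

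\end{document}
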